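# Regional fractional stochastic Burgers from long jumps: a one-step proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardoso and Gonçalves derived the Ornstein–Uhlenbeck and stochastic Burgers equations with the regional fractional Laplacian from a boundary driven exclusion process with long jumps. We give a short proof of their theorems. One inequality for functions of a single variable replaces the multiscale analysis, and the linear term is handled through quadratic forms alone. We also prove uniqueness, which gives convergence in the case $\beta=0$ left open there. In the Dirichlet and Robin regimes the original martingale problems have several solutions, and we supply the condition that selects the limit.

## 1. Introduction

### 1.1. The macroscopic level

The stochastic Burgers equation describes the density fluctuations of weakly asymmetric conservative systems in one dimension. Its solutions are distributions, so the quadratic term needs a definition. Energy solutions, introduced in [GJ1] and refined in [GuJ], define it as a limit of time integrals. When particles make long jumps, the Laplacian becomes fractional [GJ2, Se].

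Cardoso and Gonçalves [CG] added reservoirs and obtained on $(0,1)$ the equation
$$dZ_t=\mathbb LZ_t\,dt+\kappa\nabla(Z_t^2)\,dt+\sqrt{-2\chi\mathbb L}\,dW_t, \tag{1.1}$$
where $\mathbb L$ is built from the regional fractional Laplacian. If the asymmetry is weak, then $\kappa=0$ and the limit is an Ornstein–Uhlenbeck process. For $\kappa\ne0$ they take uniqueness from [GPP].

### 1.2. The microscopic level

The model is an exclusion process on $\{1,\dots,n-1\}$ with jump rates of order $|z|^{-1-\gamma}$, reservoirs of strength $n^{-\beta}$ and asymmetry of strength $n^{-\beta_a}$. The central task is the second-order Boltzmann–Gibbs principle, which replaces a product of two occupation variables by a squared block average.

In [CG], following [GJ2], jumps are sorted by length along a recursively chosen sequence of scales. A spectral gap estimate is applied on each scale, and a second, dyadic iteration follows. For nearest-neighbour models, [GJS] removes the spectral gap but keeps the iteration. The closest simplification we know is [CCGO], which treats a long-jump system on $\mathbb Z$ with a one-block and a two-block estimate.

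### 1.3. Strategy of the proof and final comments

A quadratic function of the configuration sees only the degree-two coefficients $\hat g(\{x,y\})$ of a test function $g$. With one site frozen, the Dirichlet form of $g$ controls the fractional Sobolev norm of this coefficient in the other site. The coefficient is therefore Hölder continuous. This gives the Boltzmann–Gibbs principle in one step, for all jump lengths at once (Section 4).

For the linear term we prove only that the discrete quadratic forms converge. No convergence of discrete operators is needed, and the quadratic variation needs no fourth moments.

Several ingredients are borrowed. Estimating $H_{-1}$ norms by degree goes back to [LY]; see [As] for quadratic fields and [BGS] for long jumps. The convergence of forms is that of Mosco [Mo]. The uniqueness argument of Section 6.2 is a short version of the Fock space method of [GP, GPP], and its truncation in the degree is related to [HTV]. We include it so that no uniqueness theorem has to be imported.

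One assertion of [CG] needs correction. For $0<\beta\le\gamma-1$, its test functions cannot detect the boundary condition, and uniqueness as literally stated is false (Section 6.3). The same phenomenon is known in the diffusive case [BGJS]. We prove convergence in every regime, and uniqueness in the original class wherever it is asserted and true. In the remaining cases we prove uniqueness under a Kipnis–Varadhan bound that the limit satisfies. An estimate of this kind is also the selection principle in [GPP].

**Outline.** Section 2 states the results. Section 3 proves tightness, using the estimate of Section 4. Section 5 identifies the limit points and Section 6 proves uniqueness. The appendices contain facts that do not involve the dynamics.

## 2. Statement of results

Fix $T>0$, $\gamma\in(0,2)$, $\alpha>0$, $\beta\in\mathbb R$, $b\in(0,1)$ and $c^\pm\ge0$ with $c:=(c^++c^-)/2>0$. Put $\chi=b(1-b)$, $s(0)=a(0)=0$ and, for integers $z\neq0$,
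$$s(z)=c|z|^{-1-\gamma},\qquad a(z)=\tfrac{c^+-c^-}{2}\operatorname{sgn}(z)|z|^{-1-\gamma}.$$
For $\gamma>1$ let $m_a=\sum_{z\ge1}za(z)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2([0,1]^k)$.

### 2.1. Stochastic partial differential equations

**Test functions.** The space $\mathcal S_{\beta,\gamma}$ of [CG] consists of the $G\in C^\infty([0,1])$ satisfying the following conditions at both endpoints.

- If $\beta<0$, then $G$ and all its derivatives vanish.
- If $0\le\beta\le\gamma-1$, then $G=0$.
- If $\beta\ge0$ and $\gamma\ge3/2$, then $G'=0$.

In the *Robin case* $\beta=\gamma-1>0$ we use the larger space $\mathcal T=C^\infty([0,1])$. Otherwise $\mathcal T=\mathcal S_{\beta,\gamma}$. These are nuclear Fréchet spaces.

**Forms and operators.** Let
$$[f]^2=\frac c2\iint\frac{(f(v)-f(u))^2}{|v-u|^{1+\gamma}}\,du\,dv,\qquad V(u)=\frac c\gamma\big(u^{-\gamma}+(1-u)^{-\gamma}\big),$$
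$$\mathcal E(f)=\mathbf 1_{\beta\ge0}[f]^2+\mathbf 1_{\beta\le0}\,\alpha\!\int Vf^2+\mathbf 1_{0<\beta\le\gamma-1}\,\theta\,\big(f(0)^2+f(1)^2\big).$$
Here $\theta=\alpha\sum_{z\ge1}zs(z)$ in the Robin case, and $\theta=\infty$ (with $\infty\cdot0=0$) if $\beta<\gamma-1$. The associated bilinear forms are $[f,g]$ and $\mathcal E(f,g)$.

Let $H_1$ be the Hilbert space with norm $\|f\|_1^2=\|f\|^2+\mathcal E(f)$, and $H_{-1}$ its dual. If $\beta<0$, then $H_1$ is a weighted $L^2$ space. If $\beta=0$, it consists of the functions whose extension by zero lies in $H^{\gamma/2}(\mathbb R)$. If $0<\beta<\gamma-1$, it is $H_0^{\gamma/2}(0,1)$. In these three cases $C_c^\infty(0,1)$ is dense [Gr, §1.4]. Otherwise $H_1=H^{\gamma/2}(0,1)$, and cosine polynomials are dense. So $\mathcal T$ is always dense in $H_1$.

Define $\mathbb L:H_1\to H_{-1}$ by $\langle\mathbb LG,f\rangle=-\mathcal E(G,f)$. On $D(\mathbb L)=\{G:\mathbb LG\in L^2\}$ it is self-adjoint and nonpositive. For $G\in\mathcal S_{\beta,\gamma}$, Appendix A gives
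$$\mathbb LG=\mathbf 1_{\beta\ge0}LG-\mathbf 1_{\beta\le0}\,\alpha VG,\qquad LG(u)=c\ \mathrm{p.v.}\!\int_0^1\frac{G(v)-G(u)}{|v-u|^{1+\gamma}}\,dv. \tag{2.1}$$
This function is in $L^2$, except possibly when $\beta=0$ and $\frac12\le\gamma<1$.

For symmetric $\phi\in L^2([0,1]^k)$ put $\mathcal E(\phi)=\int\mathcal E(\phi(\cdot,\mathbf y))\,d\mathbf y$ and $\|\phi\|_1^2=\|\phi\|^2+\mathcal E(\phi)$. Let $H_1^k$ be the space of symmetric functions with finite norm, and let $\|f\|_{-1}=\sup\{\langle f,\phi\rangle:\phi\in H_1^k,\ \|\phi\|_1\le1\}$.

**Martingale problems.** A continuous $\mathcal T'$-valued process $Z$ is *stationary* if each $Z_t$ is a white noise of variance $\chi$. Then $Z_t(f)$ is defined for $f\in L^2$. So are the multiple Wiener–Itô integrals $I_t^k(f)$ of $\chi^{-1/2}Z_t$, and $E[I^k_t(f)^2]\le k!\|f\|^2$. We say that $Z$ satisfies (KV) if, for some constant $C$,
$$E\sup_{t\le T}\Big(\int_0^tI_r^k(f)\,dr\Big)^2\le C\,k!\,\|f\|_{-1}^2\qquad\text{for all }k\ge1,\ f\in L^2([0,1]^k). \tag{KV}$$
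Put $\mathcal I_t(G)=\int_0^tZ_r(\mathbb LG)\,dr$. If $\mathbb LG\notin L^2$, we require (KV) and use it to define this integral by continuity.

For $\varepsilon<1/2$, let $\iota_u^\varepsilon$ be $\varepsilon^{-1}\mathbf 1_{(u,u+\varepsilon]}$ if $u\le1/2$ and $\varepsilon^{-1}\mathbf 1_{[u-\varepsilon,u)}$ otherwise. Put
$$\mathcal A^\varepsilon_{t_0,t_1}(G)=\int_{t_0}^{t_1}\!\int_0^1Z_r(\iota_u^\varepsilon)^2G'(u)\,du\,dr.$$
The *energy estimate* holds if, for some $C$ and $\omega\in(0,1)$, all $G\in\mathcal T$ and all $\delta<\varepsilon$,
$$E\big(\mathcal A^\varepsilon_{t_0,t_1}(G)-\mathcal A^\delta_{t_0,t_1}(G)\big)^2\le C\varepsilon^\omega(t_1-t_0)\|G'\|^2. \tag{2.2}$$
In that case $\mathcal A_t(G)=\lim_{\varepsilon\to0}\mathcal A^\varepsilon_{0,t}(G)$ exists in $L^2$.

**Definition 2.1.** For a stationary $Z$, consider the requirement that for every $G\in\mathcal T$
$$M_t(G)=Z_t(G)-Z_0(G)-\mathcal I_t(G)+\kappa\mathcal A_t(G) \tag{2.3}$$
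is a continuous martingale in the filtration of $Z$, with quadratic variation $2\chi t\,\mathcal E(G)$.

- $Z$ is a *stationary Ornstein–Uhlenbeck solution* if this holds with the last term omitted.
- $Z$ is a *stationary energy solution* of (1.1) if it satisfies (2.2) and this requirement, and $(Z_{T-t})_t$ satisfies the requirement with $-\kappa$.

### 2.2. The microscopic model

Let $\Lambda_n=\{1,\dots,n-1\}$ and $\eta\in\{0,1\}^{\Lambda_n}$, and set $\eta(y)=b$ outside $\Lambda_n$. Fix $\alpha_a>0$ and $\beta_a$ with
$$\beta_a\ge\max(0,\beta),\qquad\alpha_a|c^+-c^-|\le(c^++c^-)\min(1,\alpha). \tag{2.4}$$
The time scale is $\Theta=n^{\gamma+\min(\beta,0)}$. Define $r_a\le\gamma$ by $n^{r_a}=\Theta n^{-\beta_a}$.

For $x,y\in\Lambda_n$, a particle moves from $x$ to $y$ at rate
$$\Theta\big[s(y-x)+\alpha_an^{-\beta_a}a(y-x)\big]\eta(x)(1-\eta(y)).$$
If exactly one of $x,y$ is in $\Lambda_n$, then $s$ is multiplied by $\alpha n^{-\beta}$ and only that site is updated. By (2.4), the $a$-part of each rate is bounded by its $s$-part.

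Let $\nu$ be the Bernoulli product measure of density $b$. Changing $a$ to $-a$ reverses the $\nu$-flux through each transition. It also preserves the total jump rate, since $\sum_za(z)=0$. Hence $\nu$ is invariant, and time reversal changes $a$ to $-a$. We start from $\nu$ and study
$$Y_t^n(G)=n^{-1/2}\sum_{x\in\Lambda_n}G(x/n)\,(\eta_t(x)-b).$$

**Hypothesis (H1).** One of the following holds:

- (I) $c^+=c^-$ or $r_a<1$;
- (II) $r_a\ge1=\gamma$;
- (III) $\beta\ge0$ and $2r_a<3$;
- (IV) $\beta<0$ and $2r_a\le3+\beta$.

**Hypothesis (H2).** $\beta\ge0$, $r_a=3/2$ and $c^+\ne c^-$.

Under (H2) we have $0\le\beta\le\gamma-3/2$, so test functions and their first derivatives vanish at the endpoints.

### 2.3. Main results

**Theorem 2.2.** *Assume (H1), and that $c^+=c^-$ or $b=1/2$. Then $Y^n$ converges in law in $D([0,T],\mathcal T')$ to the unique stationary Ornstein–Uhlenbeck solution satisfying (KV). If $\beta<0$ or $\beta>\max(0,\gamma-1)$, uniqueness holds without (KV).*

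**Theorem 2.3.** *Assume (H2) and $b=1/2$. Then $Y^n$ converges in law in $D([0,T],\mathcal T')$ to the unique stationary energy solution of (1.1) satisfying (KV), with $\kappa=2\alpha_am_a$.*

**Remark 2.4.** Restricting to $\mathcal S_{\beta,\gamma}$ gives the convergence statements of [CG], and upgrades tightness to convergence when $\beta=0$. The normalization $\sqrt{n-1}$ used there makes no difference. We correct two misprints in its macroscopic definitions: the sign of $\alpha VG$ in (2.1), and a repeated factor $c$ in the noise.

## 3. Tightness of the density fluctuation fields

Let $\mathscr L_n$ be the generator and $D_n(g)=-\langle g,\mathscr L_ng\rangle_\nu$. Put
$$\|F\|_{-1,n}=\sup\{\langle F,g\rangle_\nu:\|g\|_\nu^2+D_n(g)\le1\}\le\|F\|_\nu.$$
Let $S$ be the symmetric part of $\mathscr L_n$. The Kipnis–Varadhan inequality [KLO, Lemma 2.4] states that $E\sup_{t\le t_1}(\int_0^tSg(\eta_r)dr)^2\le Ct_1D_n(g)$. Writing $F=g-Sg$, we get
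$$E\sup_{t_0\le t\le t_1}\Big(\int_{t_0}^tF(\eta_r)\,dr\Big)^2\le C_T(t_1-t_0)\|F\|_{-1,n}^2. \tag{3.1}$$

We identify functions on $\Lambda_n^k$ with step functions on $[0,1]^k$, and restrict smooth functions to the points $x/n$. Sums run over $\Lambda_n$ unless indicated otherwise. Define
$$v_n(x)=\alpha\Theta n^{-\beta}\sum_{y\in\mathbb Z\setminus\Lambda_n}s(y-x),\qquad \mathcal E_n(f)=\frac\Theta{2n}\sum_{x,y}s(y-x)(f(y)-f(x))^2+\frac1n\sum_xv_n(x)f(x)^2,$$
and define $L_n$ by $\langle L_nf,g\rangle=-\mathcal E_n(f,g)$. With $\sigma_x=(\eta(x)-b)/\sqrt\chi$, let
$$J_k(f)=n^{-k/2}\sum_{x_1,\dots,x_k\text{ distinct}}f(x_1,\dots,x_k)\,\sigma_{x_1}\cdots\sigma_{x_k},$$
so that $\|J_k(f)\|_\nu^2\le k!\|f\|^2$.

Expand $g=\sum_A\hat g(A)\sigma_A$ in the orthonormal basis $\sigma_A=\prod_{x\in A}\sigma_x$. Exchanges permute this basis, and the symmetric reservoir dynamics multiplies $\sigma_A$ by $-\sum_{x\in A}v_n(x)$. Therefore
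$$D_n(g)=n\sum_{B\subset\Lambda_n}\mathcal E_n^B\big(\hat g(B\cup\{\cdot\})\big),$$
where $\mathcal E_n^B$ is $\mathcal E_n$ with the sites of $B$ omitted.

Call $B$ *sparse* if it contains no two adjacent sites. For sparse $B$, let $\pi$ fix the sites outside $B$ and send each site of $B$ to a neighbour in $\Lambda_n$. Set $g_B(x)=\hat g(B\cup\{\pi x\})$. The map $\pi$ is at most three-to-one. Moreover $v_n(x)\le Cv_n(\pi x)$, and $s(y-x)\le Cs(\pi y-\pi x)$ when $\pi x\ne\pi y$. Hence
$$n\sum_{B\text{ sparse}}\mathcal E_n(g_B)\le CD_n(g). \tag{3.2}$$
The term $B=\emptyset$ in the formula for $D_n$ gives
$$\|J_1(f)\|_{-1,n}\le\sup\{\langle f,\phi\rangle:\|\phi\|^2+\mathcal E_n(\phi)\le1\}. \tag{3.3}$$

Fix $G\in\mathcal T$. If $b=1/2$, the $a$-part of $\mathscr L_n\eta(x)$ is
$$-\alpha_an^{r_a}\sum_{y\in\mathbb Z}a(y-x)\big[\tfrac12-2(\eta(x)-b)(\eta(y)-b)\big]=2\alpha_a\chi n^{r_a}\sum_ya(y-x)\sigma_x\sigma_y.$$
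If $c^+=c^-$, then $a=0$. In both cases Dynkin's formula gives a martingale $M^n$ such that
$$Y^n_t(G)=Y^n_0(G)+M^n_t+\int_0^t\big(\sqrt\chi\,J_1(L_nG)-N_n\big)(\eta_r)\,dr, \tag{3.4}$$
where
$$N_n=\alpha_a\chi\,n^{r_a-3/2}\sum_{x,y}w(x,y)\sigma_x\sigma_y,\qquad w(x,y)=n\big[G(\tfrac yn)-G(\tfrac xn)\big]a(y-x).$$

### 3.1. The martingale term

**Proposition 3.1.** *$M^n$ is bounded in $L^2$ and converges in law to a Brownian motion of variance $2\chi t\,\mathcal E(G)$.*

*Proof.* We have $\langle M^n\rangle_t=\int_0^t\Gamma_n(\eta_r)dr$. The mean of $\Gamma_n$ is $2\chi\mathcal E_n(G)$, which tends to $2\chi\mathcal E(G)$ by Lemma B.1.

Changing $\eta(x)$ changes the bulk part of $\Gamma_n$ by at most
$$C\Theta n^{-1}\sum_ys(y-x)\big(G(\tfrac yn)-G(\tfrac xn)\big)^2\le C/n.$$
By the Efron–Stein inequality, the variance of this part is $O(1/n)$.

The centred reservoir part equals $J_1(f)$ with $|f|\le Cn^{-1/2}v_nG^2$. By (3.3),
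$$\|J_1(f)\|_{-1,n}^2\le n^{-1}\sum_xf(x)^2/v_n(x)\le C\mathcal E_n(G)/n.$$
Thus (3.1) gives $\langle M^n\rangle_t\to2\chi t\,\mathcal E(G)$ in $L^2$. The jumps of $M^n$ are $O(n^{-1/2})$, so the martingale central limit theorem [EK, Theorem 7.1.4] applies. ∎

### 3.2. The integral term

**Proposition 3.2.** *For $H\in C_c^\infty(0,1)$,*
$$\limsup_n\|J_1(L_nG-H)\|_{-1,n}\le\|\mathbb LG-H\|_{-1}.$$

*Proof.* By (3.3), the norm on the left is at most $-\mathcal E_n(G,f_n)-\langle H,f_n\rangle$ for some $f_n$ with $\|f_n\|^2+\mathcal E_n(f_n)\le1$. Take a subsequence realizing the upper limit, along which $f_n\rightharpoonup f$ in $L^2$ and $\mathcal E_n(G,f_n)\to m$. Lemma B.1 gives $\|f\|_1\le1$ and, for every real $\lambda$,
$$\mathcal E(G)+2\lambda\mathcal E(G,f)\le\mathcal E(G+\lambda f)\le\liminf_n\mathcal E_n(G+\lambda f_n)\le\mathcal E(G)+2\lambda m+\lambda^2.$$
Letting $\lambda\to0^\pm$ shows that $m=\mathcal E(G,f)$. So the upper limit is at most $\langle\mathbb LG-H,f\rangle$. ∎

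### 3.3. Conclusion

The next result is proved in Section 4. Let $q^\varepsilon=\int_0^1G'(u)\,\iota_u^\varepsilon\otimes\iota_u^\varepsilon\,du$.

**Proposition 3.3.** *Under (H1), $\|N_n\|_{-1,n}\to0$. Under (H2), there are kernels $q_n^\varepsilon\to q^\varepsilon$ in $L^2([0,1]^2)$ such that, for $\delta<\varepsilon<1/2$,*
$$\limsup_n\|N_n-\kappa\chi J_2(q_n^\varepsilon)\|_{-1,n}^2\le C_G\,\varepsilon^{\gamma-1},\qquad \limsup_n\|J_2(q_n^\varepsilon-q_n^\delta)\|_{-1,n}^2\le C\varepsilon^{\gamma-1}\|G'\|^2,$$
*with $C$ independent of $G$.*

Since $C_c^\infty(0,1)$ is dense in $H_{-1}$, Propositions 3.2 and 3.3 split the integrand of (3.4) into two parts. The first is bounded in $L^2(\nu)$, so its time integral is tight in $C([0,T])$ by Kolmogorov's criterion. The second has arbitrarily small $\limsup_n\|\cdot\|_{-1,n}$, so its time integral is uniformly small by (3.1).

Together with Proposition 3.1, this shows that $Y^n(G)$ is tight with continuous limits. By Mitoma's criterion [Mi], tightness for each $G$ in a nuclear Fréchet space gives tightness of $Y^n$ in $D([0,T],\mathcal T')$. Every limit point is stationary, by the central limit theorem under $\nu$.

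## 4. Proof of Proposition 3.3

Let $K(m)=\sum_{j=1}^mj^{\gamma-2}$. It is $O(m^{\gamma-1})$ if $\gamma>1$, and $O(\log(m+1))$ if $\gamma=1$. The first lemma is a discrete form of the fractional Morrey inequality.

**Lemma 4.1.** *For $f:\Lambda_n\to\mathbb R$ and $x,y\in\Lambda_n$,*
$$|f(x)-f(y)|^2\le CK(|x-y|)\,\frac n\Theta\,\mathcal E_n(f).$$

*Proof.* Let $m=|x-y|$, and list the values of $f$ from $x$ to $y$ as $f_1,\dots,f_{m+1}$. Telescoping the running averages gives
$$f_1-\frac{f_1+\dots+f_{m+1}}{m+1}=\sum_{1\le i<j\le m+1}\frac{f_i-f_j}{j(j-1)}.$$
By Cauchy–Schwarz, the square of this is at most
$$\sum_{i<j}\frac{(j-i)^{1+\gamma}}{j^2(j-1)^2}\cdot\sum_{i<j}\frac{(f_i-f_j)^2}{(j-i)^{1+\gamma}}\le K(m)\,\frac{n}{c\,\Theta}\,\mathcal E_n(f).$$
The same bound holds starting from $y$. ∎

For $2\le\ell\le n/2-1$, let $\Lambda_x^\ell$ be the $\ell$ sites immediately to the right of $x$ if $x\le n/2$, and to the left otherwise. Let $\psi_x^\ell$ be the average of $\sigma_{x'}\sigma_{y'}$ over distinct $x',y'\in\Lambda_x^\ell$.

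**Lemma 4.2 (Second-order Boltzmann–Gibbs principle).** *For arbitrary real weights $w$,*
$$\Big\|\sum_{x\ne y}w(x,y)(\sigma_x\sigma_y-\psi_x^\ell)\Big\|_{-1,n}^2\le\frac C\Theta\sum_x\Big(\sum_y|w(x,y)|\,K(|x-y|+\ell)^{1/2}\Big)^2.$$

*Proof.* Let $D_n(g)\le1$. The function $U(x,y)=g_{\{y\}}(x)$ is symmetric, and equals $\langle\sigma_x\sigma_y,g\rangle_\nu$ off the diagonal. Put $e_y^2=\frac n\Theta\mathcal E_n(g_{\{y\}})$. By (3.2), $\sum_ye_y^2\le C/\Theta$.

For $x',y'\in\Lambda_x^\ell$, move $y$ to $y'$ and then $x$ to $x'$. Lemma 4.1 gives
$$|U(x,y)-U(x',y')|\le CK(|x-y|+\ell)^{1/2}(e_x+e_{y'}).$$
Averaging over $x'\ne y'$ replaces $e_{y'}$ by its mean $\bar e_x$ over $\Lambda_x^\ell$. Each site lies in at most $2\ell$ boxes, so $\sum_x\bar e_x^2\le2\sum_xe_x^2$. Multiply by $|w(x,y)|$, sum, and apply Cauchy–Schwarz in $x$. ∎

*Proof of Proposition 3.3.* Assume $c^+\ne c^-$, since otherwise $N_n=0$. The weights in $N_n$ satisfy $|w(x,y)|\le C|x-y|^{-\gamma}$. If $r_a<1$, orthogonality and $r_a\le\gamma$ give
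$$\|N_n\|_\nu^2\le Cn^{2r_a-2}\sum_{z<n}z^{-2\gamma}\le C\big(n^{2r_a-2}\log n+n^{-1}\big)\to0.$$

Now let $r_a\ge1$. Then $\gamma\ge1$ and $n\le\Theta\le n^\gamma$. Put $h(x)=\sum_yw(x,y)$ and $N_n^\ell=\alpha_a\chi n^{r_a-3/2}\sum_xh(x)\psi_x^\ell$. If $\gamma>1$, then
$$\|N_n-N_n^\ell\|_{-1,n}^2\le Cn^{2r_a-2}\,\frac{\ell^{\gamma-1}}\Theta,\qquad\|N_n^\ell\|_\nu^2\le C\,\frac{n^{2r_a-2}}\ell. \tag{4.1}$$
The first bound is Lemma 4.2, because $\sum_{z\ge1}z^{-\gamma}(z+\ell)^{(\gamma-1)/2}\le C\ell^{(\gamma-1)/2}$. For the second, $h$ is bounded, and each $\psi_x^\ell$ has variance $O(\ell^{-2})$ and is orthogonal to all but $O(\ell)$ of the others. If $\gamma=1$, both bounds hold with an extra factor $\log^3n$.

Under (H1), choose $\ell=\lfloor\Theta^{1/\gamma}/4\rfloor$. For $\gamma=1$ we have $r_a=1$, and $\|N_n\|_{-1,n}^2\le Cn^{-1}\log^3n$. For $\gamma>1$,
$$\|N_n\|_{-1,n}^2\le Cn^{2r_a-3-\min(\beta,0)/\gamma}.$$
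The exponent is negative under (III). Under (IV) it is at most $\beta(1-1/\gamma)<0$.

Under (H2), choose $\ell=\lfloor\varepsilon n\rfloor$. Then $N_n^\ell=\kappa\chi J_2(q_n^\varepsilon)$, with
$$q_n^\varepsilon(y,z)=\frac n{2m_a\,\ell(\ell-1)}\sum_xh(x)\,\mathbf 1\{y,z\in\Lambda_x^\ell\}.$$
By dominated convergence, $h\to2m_aG'$ boundedly on $(0,1)$, so $q_n^\varepsilon\to q^\varepsilon$ in $L^2$. The first claimed estimate is (4.1).

For the second, apply Lemma 4.2 with the weight $h(x)$ placed on one neighbour of $x$. Do this for $\ell$ and for $\ell'=\lfloor\delta n\rfloor$, and subtract:
$$\Big\|\sum_xh(x)(\psi_x^\ell-\psi_x^{\ell'})\Big\|_{-1,n}^2\le C\varepsilon^{\gamma-1}\|h\|^2.\qquad∎$$

## 5. Characterization of the limit points

Let $Y^n$ converge in law to $Z$ along a subsequence. Let $\mathcal P_k$ be the span of the products $G_1\otimes\dots\otimes G_k$ of functions in $C_c^\infty(0,1)$ with disjoint supports. It is dense in $L^2([0,1]^k)$.

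**Lemma 5.1.** *If $f_n\to f$ in $L^2([0,1]^k)$, then $\int_0^\cdot J_k(f_n)(\eta_r)dr$ converges in law to $\int_0^\cdot I_r^k(f)dr$, jointly with $Y^n$ and with finitely many other such integrals. Consequently*
$$E\sup_{t_0\le t\le t_1}\Big(\int_{t_0}^tI_r^k(f)\,dr\Big)^2\le C_T(t_1-t_0)\limsup_n\|J_k(f_n)\|_{-1,n}^2. \tag{5.1}$$

*Proof.* For a product as above, the two integrands are exactly $\chi^{-k/2}\prod_iY_r^n(G_i)$ and $\chi^{-k/2}\prod_iZ_r(G_i)$, so the continuous mapping theorem applies. The general case follows by approximation, using the $L^2$ bounds on $J_k$ and $I^k$. Then (5.1) follows from (3.1) and Fatou's lemma. ∎

### 5.1. The bound (KV)

By density and (5.1), it suffices to show that $\limsup_n\|J_k(f)\|_{-1,n}^2\le Ck!\|f\|_{-1}^2$ for $f\in\mathcal P_k$, with $C$ independent of $k$.

Let $g=g^n$ attain the supremum defining $\|J_k(f)\|_{-1,n}$. Put $\phi_n(x,\mathbf y)=n^{k/2}g_B(x)$ if the $k-1$ coordinates of $\mathbf y$ are distinct and form a sparse set $B$. Put $\phi_n=0$ otherwise. For large $n$ we have $\langle J_k(f),g\rangle_\nu=\langle f,\phi_n\rangle$, since $f$ vanishes near the diagonals. Parseval's identity and (3.2) give
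$$\|\phi_n\|^2\le3\,k!,\qquad\int\mathcal E_n(\phi_n(\cdot,\mathbf y))\,d\mathbf y\le C(k-1)!.$$

Any weak limit $\phi$ of $\phi_n$ is symmetric, because $\phi_n$ is symmetric away from the diagonals. Expand in an orthonormal basis of $L^2(d\mathbf y)$ and apply Lemma B.1(ii) to each coefficient. Fatou's lemma gives $\|\phi\|_1^2\le Ck!$. Hence $\langle f,\phi\rangle^2\le Ck!\|f\|_{-1}^2$, as required.

### 5.2. The martingale problem

Under (H2), $\int G'=0$ and $\|\iota_u^\varepsilon\|^2=1/\varepsilon$. Therefore $\mathcal A^\varepsilon_{t_0,t_1}(G)=\chi\int_{t_0}^{t_1}I_r^2(q^\varepsilon)dr$. Proposition 3.3 and (5.1) give the energy estimate with $\omega=\gamma-1$, even with a supremum in time.

In (3.4), replace $L_nG$ by $H\in C_c^\infty(0,1)$. Replace $N_n$ by $0$ under (H1) and by $\kappa\chi J_2(q_n^\varepsilon)$ under (H2). The resulting integrals converge by Lemma 5.1.

Now let $H\to\mathbb LG$ in $H_{-1}$ and $\varepsilon\to0$. The microscopic errors vanish by (3.1) and Propositions 3.2 and 3.3. The macroscopic errors vanish by (KV) and the energy estimate. Hence $(Y^n,M^n)$ converges in law to $(Z,M(G))$, with $M(G)$ as in (2.3) and with no $\mathcal A$ term under (H1).

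Since $M^n$ is bounded in $L^2$, the limit $M(G)$ is a martingale in the filtration of $Z$. By Proposition 3.1 it is continuous with quadratic variation $2\chi t\,\mathcal E(G)$. The time-reversed particle system is the same model with $-a$, so $(Z_{T-t})_t$ satisfies the requirement with $-\kappa$.

Thus every limit point is a solution satisfying (KV). Theorems 2.2 and 2.3 now follow from the next section.

## 6. Uniqueness

### 6.1. The Ornstein–Uhlenbeck equation

The martingale property extends from $\mathcal T$ to $D(\mathbb L)$. Under (KV), every term of (2.3) is continuous in $\|G\|_1$, and $\mathcal T$ is dense in $H_1$. If $\beta<0$ or $\beta>\max(0,\gamma-1)$, we use instead continuity in the graph norm of $\mathbb L$ and Lemma A.1.

By Lévy's characterization, $M$ is a Gaussian process independent of $Z_0$, with covariance $2\chi\min(t,t')\,\mathcal E(G,H)$. So the law of $U_t=Z_0+M_t$ is determined. If $G$ has bounded spectral support for $\mathbb L$, iterating (2.3) gives the $L^2$-convergent series
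$$Z_t(G)=U_t(G)+\sum_{j\ge1}\int_0^t\frac{(t-r)^{j-1}}{(j-1)!}\,U_r(\mathbb L^jG)\,dr.$$
Such $G$ are dense in $L^2$, so the law of $Z$ is determined. In particular $E[Z_t(G)Z_0(H)]=\chi\langle e^{t\mathbb L}G,H\rangle$.

### 6.2. The Burgers equation

Assume (H2), and let $Z$ be an energy solution satisfying (KV). Rescaling $Z$ and $\kappa$, we may take $\chi=1$.

**Step 1: a trace bound.** For $\phi\in H_1^k$ and $\xi\in H_1^{k+1}$, put
$$Q(\phi,\xi)=\iint\partial_u\phi(u,\mathbf y)\,\xi(u,u,\mathbf y)\,du\,d\mathbf y.$$
On $H_1$ we have $\|f\|_{H^{3/4}}^2\le C\mathcal E(f)$, since $\gamma\ge3/2$ and either $\beta=0$ or $f(0)=0$. Differentiation maps $H^{3/4}(0,1)$ into the dual of $H^{1/4}(0,1)$. Restriction to the diagonal maps $H^{3/4}((0,1)^2)$ into $H^{1/4}(0,1)$. Both maps are bounded [Gr, §§1.4–1.5]. By symmetry, $\mathcal E(\xi)$ controls $\xi$ in each of its first two variables. Cauchy–Schwarz in $\mathbf y$ therefore gives, with $C$ independent of $k$,
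$$|Q(\phi,\xi)|\le C\,\mathcal E(\phi)^{1/2}\mathcal E(\xi)^{1/2}. \tag{6.1}$$

**Step 2: the correlation functions.** Fix $t_0$ and a bounded function $W$ of the path up to time $t_0$. For $t\ge t_0$, define symmetric kernels by
$$\langle\rho_k(t),f\rangle=E[WI_t^k(f)],\qquad R_k(t)=\int_{t_0}^t\rho_k(r)\,dr.$$
By (KV) and duality, $R_k(t)\in H_1^k$ and $\mathcal E(R_k(t))\le Ck!$, uniformly in $k$ and $t$. We claim that for $\phi\in H_1^k$,
$$\langle\rho_k(t)-\rho_k(t_0),\phi\rangle=-k\,\mathcal E(R_k,\phi)-\kappa k\,Q(\phi,R_{k+1})+\kappa k(k-1)\,Q(R_{k-1},\phi), \tag{6.2}$$
where the $R_j$ are evaluated at $t$.

Since $C_c^\infty(0,1)$ is dense in $H_1$, the powers $G^{\otimes k}$ with $G\in C_c^\infty(0,1)$ span a dense subspace of $H_1^k$. So by (6.1) we may take $\phi=G^{\otimes k}$. In the rest of this step, constants may depend on $k$ and $G$. Let $X_t=Z_t(G)$, and let $\Phi$ be the Hermite polynomial with $\Phi(X_t)=I_t^k(\phi)$.

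Put $\Delta^\varepsilon_t=\mathcal A_t(G)-\mathcal A^\varepsilon_{0,t}(G)$. Over a time interval of length $h$, the increment of $\Delta^\varepsilon$ has second moment at most $C\varepsilon^\omega h$, by (2.2). That of $\mathcal A^\varepsilon$ has second moment at most $Ch^2/\varepsilon$, since $\|q^\varepsilon\|^2\le C/\varepsilon$. Writing $\Delta^\varepsilon=\Delta^\delta+(\mathcal A^\delta-\mathcal A^\varepsilon)$ with $\delta=\min(\varepsilon,h^{1/(1+\omega)})$ also gives the bound $Ch^{1+\omega/(1+\omega)}$ for $\Delta^\varepsilon$. Taking a geometric mean,
$$\|\Delta^\varepsilon_{r+h}-\Delta^\varepsilon_r\|_{L^2}\le C\varepsilon^{\omega/4}h^{1/2+\zeta},\qquad\zeta=\frac\omega{4+4\omega}.$$
Thus $X$ has the same quadratic variation as $M(G)$, and its increments are $O(h^{1/2})$ in $L^2$. By Hölder's inequality and Gaussian moment bounds, the increments of $\Phi'(X)$ are $O(h^{1/2-\zeta/2})$ in $L^2$.

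Halving the mesh $h$ therefore changes the Riemann sum for $\int\Phi'(X)\,d\Delta^\varepsilon$ by $O(\varepsilon^{\omega/4}h^{\zeta/2})$ in $L^1$. So the dyadic sums converge to a limit of size $O(\varepsilon^{\omega/4})$. Itô's formula for continuous paths with quadratic variation [Fö] gives, up to this error in $L^1$,
$$\Phi(X_t)-\Phi(X_{t_0})=\int_{t_0}^t\Phi'(X_r)\,dM_r(G)+\int_{t_0}^t\Big\{\Phi'(X_r)\big[Z_r(\mathbb LG)-\kappa I_r^2(q^\varepsilon)\big]+\mathcal E(G)\Phi''(X_r)\Big\}dr.$$
Regard $q^\varepsilon$ also as an integral operator. By the product formula for multiple integrals [Nu, Proposition 1.1.3], the expression in braces is
$$\begin{aligned}&kI_r^k\big(\mathbb LG\otimes G^{\otimes(k-1)}\big)-\kappa kI_r^{k+1}\big(q^\varepsilon\otimes G^{\otimes(k-1)}\big)\\&\quad-2\kappa k(k-1)I_r^{k-1}\big(q^\varepsilon G\otimes G^{\otimes(k-2)}\big)-\kappa k(k-1)(k-2)\langle q^\varepsilon G,G\rangle I_r^{k-3}\big(G^{\otimes(k-3)}\big).\end{aligned}$$

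Multiply by $W$ and take expectations, which removes the stochastic integral. As $\varepsilon\to0$, we have $q^\varepsilon G\to\frac12(G^2)'$ in $L^2$, and hence $\langle q^\varepsilon G,G\rangle\to0$. Also $\langle R_{k+1},q^\varepsilon\otimes G^{\otimes(k-1)}\rangle\to Q(\phi,R_{k+1})$, because the trace of an $H^{3/4}$ function on a line varies continuously in $L^2$ under translation. An integration by parts in the third term gives (6.2).

**Step 3: an energy identity.** Suppose two solutions have the same joint law at finitely many times, the last being $t_0$. Let $W$ be the same bounded function of their values at those times. Now let $\rho_k$ and $R_k$ denote the differences of their kernels, so that $\rho_k(t_0)=0$. Put
$$d_k^2=\frac{\mathcal E(R_k)}{(k-1)!}\le Ck,\qquad Q_k=\frac{Q(R_k,R_{k+1})}{(k-1)!},\qquad Q_0=0.$$
Taking $\phi=R_k(t)/k!$ in (6.2) gives
$$\frac1{k!}\langle\rho_k,R_k\rangle+d_k^2=-\kappa(Q_k-Q_{k-1}).$$

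Sum over the degrees up to $k$ and integrate over $[t_0,T]$. The first terms contribute $\frac1{2\,j!}\|R_j(T)\|^2\ge0$, and the right side telescopes. By (6.1), $|Q_k|\le C\sqrt k\,d_kd_{k+1}$. So $S_k=\sum_{j\le k}\int_{t_0}^Td_j^2\,dt$ satisfies
$$S_{k-1}\le S_k\le C\sqrt k\,(S_{k+1}-S_{k-1}).$$
If some $S_k$ were positive, the sequence would grow faster than any power of $k$. This contradicts $S_k\le Ck^2$.

Hence every $R_k$ vanishes, and by (6.2) so does every $\rho_k(t)$. Constants and multiple integrals span $L^2$ of white noise, so the joint laws still agree when a time $t>t_0$ is added. The one-time laws agree by stationarity, and induction proves uniqueness. ∎

### 6.3. Why a boundary condition is needed

This subsection is not used in the proofs above. It shows that the martingale problems on $\mathcal S_{\beta,\gamma}$ alone have several solutions when $0<\beta\le\gamma-1$.

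For the Ornstein–Uhlenbeck equation, take the solution with parameter $\beta'=\gamma$. We have $\mathcal S_{\beta,\gamma}\subset\mathcal S_{\beta',\gamma}$, and on the smaller space the two operators and the two forms coincide. So this process also solves the problem for $\beta$. It conserves $Z_t(1)$. The limit for $\beta$ does not, since $\langle e^{t\mathbb L}1,1\rangle<1$ for $t>0$.

For the Burgers equation, assume (H2) with $\beta>0$. Remove the reservoirs and join the sites $n-1$ and $1$ by an extra symmetric bond of rate $s(1)$. Replace $a$ by $\pm m_a$ between neighbours on the resulting ring. The rates are nonnegative for large $n$, and $\nu$ remains invariant.

The extra bond only increases $D_n$. Since test functions are $O(n^{-2})$ at its ends, it contributes $o(1)$ to the drift and to the bracket. So Sections 3–5 apply on $\mathcal S_{\beta,\gamma}$ with $v_n=0$ and $\mathcal E=[\cdot]^2$. They produce a solution in the sense of [CG] that conserves $Z_t(1)$.

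The limit in Theorem 2.3 cannot conserve $Z_t(1)$. If it did, (KV) would bound $E[Z_0(1)\int_0^TZ_r(f)dr]=\chi T\int f$ by $C\|f\|_{-1}$, although $1\notin H_1$.

## Appendix A. Properties of the regional fractional Laplacian

Let $d(u)=\min(u,1-u)$, and let $L^\delta G$ be the integral in (2.1) restricted to $|v-u|\ge\delta$. Writing $G(v)-G(u)=G'(u)(v-u)+\int_u^v(G'(y)-G'(u))dy$ gives
$$\sup_\delta|L^\delta G(u)|\le C|G'(u)|\int_{d(u)}^1z^{-\gamma}dz+C\int_0^1\frac{|G'(y)-G'(u)|}{|y-u|^\gamma}\,dy. \tag{A.1}$$
For smooth $G$, the right side is in $L^2$ if $\gamma<3/2$ or if $G'$ vanishes at the endpoints. Dominated convergence then gives $\langle LG,f\rangle=-[G,f]$ for $f\in H^{\gamma/2}(0,1)$. This proves (2.1).

For $\beta\le0$ and $G\in\mathcal S_{\beta,\gamma}$, the function $VG$ is in $L^2$ unless $\beta=0$ and $\frac12\le\gamma<1$. In that case $|\mathbb LG|\le CV$, $V$ is integrable, and $\|f\|_{-1}^2\le\alpha^{-1}\int f^2/V$.

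In [CG], $\mathcal I_t(G)$ is defined by mollifying $\mathbb LG$ at scale $1/j$ and cutting off within $1/j$ of the endpoints. These approximations converge in $L^2$ if $\mathbb LG\in L^2$. In the exceptional case they are bounded by $CV$ and converge pointwise, hence in $H_{-1}$. So the two definitions agree.

**Lemma A.1.** *If $\beta<0$ or $\beta>\max(0,\gamma-1)$, then $\mathcal T$ is a core for $\mathbb L$.*

*Proof.* We show that $(1-\mathbb L)\mathcal T$ is dense in $L^2$. For $\beta<0$ it contains $C_c^\infty(0,1)$. Otherwise $\mathbb L=L$ on $\mathcal T$, and $\mathcal T$ contains the cosine polynomials. For a cosine polynomial $G$ we claim that
$$\|LG\|\le C(\|G'\|+[G']),\qquad[G,-G'']\ge[G']^2. \tag{A.2}$$

By Cauchy–Schwarz, the second term of (A.1) has $L^2$ norm at most $C[G']$. For the first term, if $\gamma>1$, use Morrey's inequality $|G'(u)|\le Cd(u)^{(\gamma-1)/2}[G']$. If $\gamma\le1$, the integral is at most $|\log d(u)|$, and $H^{\gamma/2}$ embeds in some $L^p$ with $p>2$. This proves the first bound.

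For the second, put $g_z(u)=G(u+z)-G(u)$, so that $[G,-G'']=-c\int_0^1z^{-1-\gamma}\int_0^{1-z}g_zg_z''\,du\,dz$. Integrating by parts in $u$ and using $G'(0)=G'(1)=0$, we get
$$[G,-G'']=[G']^2+\frac c2\int_0^1z^{-1-\gamma}P'(z)\,dz,$$
where $P(z)=(G(z)-G(0))^2+(G(1)-G(1-z))^2$. The last integral equals $P(1)+(1+\gamma)\int_0^1z^{-2-\gamma}P(z)\,dz\ge0$.

Now fix a cosine polynomial $f$. Let $G_N\in E_N:=\operatorname{span}\{\cos(j\pi u):0\le j\le N\}$ solve $\langle(1-L)G_N,H\rangle=\langle f,H\rangle$ for all $H\in E_N$. Taking $H=G_N$ and $H=-G_N''$ bounds $\|G_N\|$, $\|G_N'\|$ and $[G_N']$. By (A.2), $(1-L)G_N$ is bounded in $L^2$, so it converges weakly to $f$. A weakly dense subspace is dense. ∎

## Appendix B. Discrete convergences

**Lemma B.1.** *(i) $\mathcal E_n(G)\to\mathcal E(G)$ for $G\in\mathcal T$. (ii) If $f_n\rightharpoonup f$ in $L^2$, then $\mathcal E(f)\le\liminf_n\mathcal E_n(f_n)$.*

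*Proof.* The first sum in $\mathcal E_n$ is $n^{\min(\beta,0)}$ times a Riemann sum for $[\cdot]^2$. Also $v_n=\alpha n^{-\max(\beta,0)}V_n$, where $V_n(x)\le CV(x/n)$ and $V_n\to V$ locally uniformly on $(0,1)$.

(i) The Riemann sum for $[G]^2$ converges, being dominated by $C|u-v|^{1-\gamma}$. For the second sum there are three cases.

- If $\gamma<1$ or $G$ vanishes at the endpoints, then $n^{-1}\sum V_nG^2\to\int VG^2<\infty$. This covers in particular $\beta\le0$ and $0<\beta<\gamma-1$.
- If $\beta>\max(0,\gamma-1)$, the sum is $O\big(n^{-\beta}(n^{\gamma-1}+\log n)\big)=o(1)$.
- In the Robin case, $v_n(x)/n=\alpha\sum_{z\ge x}s(z)+\alpha\sum_{z\ge n-x}s(z)$. So the sum tends to $\theta(G(0)^2+G(1)^2)$.

(ii) We may assume that $\mathcal E_n(f_n)$ is bounded. Restrict the sums to points at distance at least $\delta$ from each other and from the endpoints. The kernels then converge uniformly, and bounded nonnegative quadratic forms are weakly lower semicontinuous. Letting $\delta\to0$ gives the terms $[f]^2$ and $\alpha\int Vf^2$ wherever they occur in $\mathcal E$.

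If $0<\beta\le\gamma-1$, Lemma 4.1 makes the $f_n$ equicontinuous on the lattice. Thus $f_n(x)\to f(0)$ for each fixed site $x$. Since $v_n(x)/n\ge\alpha n^{\gamma-1-\beta}\sum_{z\ge x}s(z)$, Fatou's lemma gives the term $\theta f(0)^2$. The other endpoint is symmetric. ∎
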